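\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\TT}{\mathbf{T}_{\Delta}}
\newcommand{\FF}{\mathbf{F}_{\Delta}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tN}{\widetilde N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Location and fluctuations of maximum induced trees\\ and forests of bounded degree in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
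\maketitle

\textbf{Abstract}. We study the maximum sizes of an induced tree and an induced forest with degrees at most $\Delta\ge3$ in $G(n,p)$. Akhmejanova, Kozhevnikov and Zhukovskii proved that both are 2-point concentrated for constant $p$. For $1/n\ll p=o(1)$ they located the forest size up to $o(1/p)$ and conjectured the same for trees. We prove three results. 1) The conjecture holds, and the error is at most $(\ln np)^{O(1)}(1+1/(np^2))$. 2) For $1/n\ll p\le1-\varepsilon$, each of the two sizes is 2-point concentrated if and only if $p\gg(\ln n/n)^{2/3}$. 3) Below this threshold, however slowly $np$ grows, both sizes are asymptotically normal on the scale $\sqrt8\ln(np)/(np^{3/2})$. The main tool is a sharp variance estimate for the logarithm of the number of clusters of nearly largest trees and forests.

\section{Introduction}

Graphs are finite and simple, and the \emph{size} of a graph is its number of vertices. Fix an integer $\Delta\ge3$. A \emph{$\Delta$-tree} (\emph{$\Delta$-forest}) is a tree (forest) whose degrees do not exceed $\Delta$. In the binomial random graph $G(n,p)$, let
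\begin{itemize}
\item $\TT$ be the maximum size of an induced $\Delta$-tree, and
\item $\FF$ be the maximum size of an induced $\Delta$-forest.
\end{itemize}
We write $q=1/(1-p)$, and \emph{whp} means with probability tending to $1$ as $n\to\infty$. A random variable is \emph{2-point concentrated} if whp it equals one of two consecutive deterministic integers.

Erd\H{o}s and Palka~\cite{EP} found that, for constant $p$, the largest induced tree has size $(2+o(1))\log_q(np)$ whp. Fernandez de la Vega~\cite{FdlV} obtained the corresponding result for sparse graphs, and Dragani\'c, Glock and Krivelevich~\cite{DGK} did so for induced paths. A bound on the degrees therefore affects only lower-order terms. Akhmejanova, Kozhevnikov and Zhukovskii~\cite{AKZ} showed that it enters through the constant
$$
a_\Delta=\min_{x>0}\ \frac1x\sum_{i=0}^{\Delta-1}\frac{x^i}{i!}.
$$

In Section~\ref{sc:i1} we determine how far 2-point concentration of $\TT$ and $\FF$ extends from the dense case. Section~\ref{sc:i2} gives their location and fluctuations in sparse graphs, and Section~\ref{sc:i3} describes the method.

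\subsection{Dense random graphs}\label{sc:i1}

For constant $p$, 2-point concentration is known for induced trees~\cite{KSZ}, for induced forests~\cite{KZ}, for $\TT$ and $\FF$~\cite{AKZ}, and for all classes that admit the deletion of a vertex of sublinear degree~\cite{AK}. For trees without a degree bound it was extended to $p\ge n^{-(e-2)/(3e-2)+\varepsilon}$ by Buitrago Oropeza~\cite{BO}, and then to $p\gg n^{-1/2}\ln^{3/2}n$ by Hofstad~\cite{H}. For the independence number, Bohman and Hofstad~\cite{BH1,BH2} reached $p\gg(\ln n/n)^{2/3}$, which matches an obstruction of Sah and Sawhney (see~\cite{BH1}). We show that this is the exact threshold for trees and forests of bounded degree.

\begin{theorem}\label{th:two}
Let $\Delta\ge3$ and $\varepsilon>0$ be fixed, and let $1/n\ll p\le1-\varepsilon$. Each of $\TT$ and $\FF$ is 2-point concentrated if and only if $p\gg(\ln n/n)^{2/3}$.
\end{theorem}

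\subsection{Sparse random graphs}\label{sc:i2}

Frieze~\cite{F} located the independence number up to $o(1/p)$ for all $1/n\ll p=o(1)$. The same precision was achieved for $\FF$ in~\cite{AKZ}, and the analogue for $\TT$ was stated there as a conjecture. That conjecture is the first part of the next theorem.

\begin{theorem}\label{th:loc}
For every $\Delta\ge3$ and $\varepsilon\in(0,1)$ there is $C_0$ such that, for $C_0/n\le p\le1-\varepsilon$, whp
\begin{enumerate}
\item $\lfloor2\log_q(a_\Delta np(1-\varepsilon))+3\rfloor\le\TT\le\lceil2\log_q(a_\Delta np(1+\varepsilon))+3\rceil$;
\item both $|\TT-2\log_q(a_\Delta np)|$ and $|\FF-k_{\mathrm F}|$ are at most
$$(\ln np)^{\Delta+13}\Bigl(1+\frac1{np^2}\Bigr),$$
where $k_{\mathrm F}$ is the largest $k$ for which the expected number of induced $\Delta$-forests of size $k$ is at least $1$.
\end{enumerate}
\end{theorem}

For comparison, when $1/n\ll p\ll n^{-1/2}$ the largest unrestricted induced tree falls short of its expectation threshold by $\Omega(1/(np^2))$~\cite{H}.

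The fluctuations are much smaller than the error in Theorem~\ref{th:loc}. Up to rounding, they are determined by the number of edges. Put
$$
\sigma=\frac{\sqrt8\,\ln(np)}{np^{3/2}},\qquad
\xi=\frac{|E(G(n,p))|-\binom n2p}{\sqrt{\binom n2p(1-p)}}.
$$

\begin{theorem}\label{th:fl}
Let $\Delta\ge3$ and $\varepsilon>0$ be fixed, let $1/n\ll p\le1-\varepsilon$, and let $\X$ be $\TT$ or $\FF$. There are a deterministic sequence $\mu$ and random variables $\zeta$ tending to $0$ in probability such that
$$
\X=\lfloor\mu-\sigma\xi+(1+\sigma)\zeta\rfloor .
$$
\end{theorem}

Since $\xi$ is asymptotically standard normal, we get the following.

\begin{corollary}
If $1/n\ll p\ll(\ln n/n)^{2/3}$, then, for suitable deterministic $\mu_{\mathrm T},\mu_{\mathrm F}$, the vector $\sigma^{-1}(\TT-\mu_{\mathrm T},\FF-\mu_{\mathrm F})$ converges in distribution to $(Z,Z)$, where $Z$ is standard normal.
\end{corollary}

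For $p<n^{-1/2}\ln^\Delta n$ we know $\mu$ only to the precision of Theorem~\ref{th:loc}. We claim no limit law for bounded $np$.

\subsection{Counting clusters}\label{sc:i3}

For Theorem~\ref{th:loc} we combine a second moment bound with a concentration inequality, as in~\cite{F,AKZ}. This gives a tree with a few vertices missing. Its pieces are then joined through reserved vertices, an idea used for paths in~\cite{DGK}.

For Theorem~\ref{th:fl} we use that two nearly largest trees (or forests) are either almost equal or almost disjoint, so that they form clusters. Lowering the required size by one multiplies the number of clusters by $(np)^{1+o(1)}$. Adding an edge destroys an almost deterministic fraction of the clusters. By the Efron--Stein inequality, the logarithm of their number is then almost linear in the number of edges. Trees cause two additional difficulties: deleting a vertex disconnects a tree (Lemma~\ref{lm:del}), and adding an edge may create one (Lemma~\ref{lm:plus}).

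Clusters of independent sets appear in~\cite{CE,DSS,BH1}, and Hofstad~\cite{H} proposed counting clusters of induced trees. Chen and Guo~\cite{CG} use clusters to prove anti-concentration of the independence number. Their pruning argument and their second moment argument with new vertices are relatives of Lemmas~\ref{lm:weak} and~\ref{lm:ratio}(ii). The link between small fluctuations and many almost disjoint near-optima goes back to Chatterjee~\cite{C}. The Efron--Stein inequality was used to transfer central limit theorems for random graphs in~\cite{AEKP}.

Sections~\ref{sc:count} and~\ref{sc:aux} contain counting estimates and auxiliary claims. Section~\ref{sc:dense} treats $p\ge n^{-1/2}\ln^\Delta n$. For smaller $p$, Theorem~\ref{th:loc} is proved in Section~\ref{sc:sparse} and Theorem~\ref{th:fl} in Section~\ref{sc:fl}, at the end of which we deduce Theorem~\ref{th:two}.

\section{Counting trees and forests of bounded degree}\label{sc:count}

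From now on $C_0/n\le p\le1-\varepsilon$, and both $n$ and $C_0$ are large. We write
$$
G=G(n,p),\quad d=np,\quad L=\ln d,\quad a=a_\Delta,\quad x_0=2\log_q(ad).
$$
The positive constants $C,c$ and all implied constants depend only on $\Delta$ and $\varepsilon$. The regime is \emph{dense} if $d\ge\sqrt n\ln^\Delta n$ and \emph{sparse} otherwise. By passing to subsequences we may treat the regimes separately.

A \emph{solution} is a vertex set that induces a $\Delta$-tree (in the \emph{tree case}) or a $\Delta$-forest (in the \emph{forest case}). Let $\X$ be the maximum size of a solution in $G$, and let $Z_k$ be the number of solutions of size $k$. A solution contains solutions of all smaller sizes. A vertex of a forest is \emph{free} if its degree is at most $2$, so that it can receive another edge. At least half of the vertices of any tree are free.

\subsection{Expectation}

Let $k_*$ be the largest $k$ with $\E Z_k\ge1$. Call $k$ \emph{central} if $|k-x_0|\le A/p$, where $A=A(\Delta,\varepsilon)$ is a large constant. For central $k$ we have $kp=\Theta(L)$ and $q^{-k}=\Theta(d^{-2})$.

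\begin{claim}\label{cl:exp}
All integers within $2/p$ of $k_*$ are central. In the tree case, $|k_*-x_0|=O(L(1+n/d^2))$. For central $k$,
\begin{equation}\label{eq:ratio}
d^{-2}\le\E Z_{k+1}/\E Z_k\le d^{-1/2}.
\end{equation}
\end{claim}

\begin{proof}
We have $\E Z_k=\binom nkq^{-\binom k2}w_k$, where $w_k$ is the sum of $(pq)^{|E(F)|}$ over all $\Delta$-trees, respectively $\Delta$-forests, $F$ on $[k]$. By the enumeration theorem of~\cite{AKZ}, the number of $\Delta$-trees on $[k]$ is $t_k=\Theta(k!\,a^kk^{-5/2})$. In the tree case this gives
\begin{equation}\label{eq:EZ}
\E Z_k=\Theta\bigl(k^{-5/2}p^{-1}\bigr)\,\frac{(n)_k}{n^k}\,q^{k(x_0+3-k)/2}.
\end{equation}
In the forest case, evaluating the exponential generating function at $1/(apq)$ gives
$$
t_k(pq)^{k-1}\le w_k\le k!\,(apq)^k\exp\Bigl(\frac1{pq}\sum_{s\ge1}\frac{t_s}{s!\,a^s}\Bigr)=k!\,(apq)^ke^{O(1/p)}.
$$
The number $\ln((n)_k/n^k)$ is never positive, and it is $O(k^2/n)$ for $k\le n/2$. Hence
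$$|k_*-x_0|=O\bigl(1+(x_0^2/n+\ln n+1/p)/L\bigr),$$
where the term $1/p$ is absent in the tree case. Since $\ln n/L=O(1+n/d^2)$, the first two statements follow.

Attaching a leaf to a free vertex shows that $w_{k+1}\ge w_kkpq/2$. Also $w_{k+1}=O(L^\Delta w_k)$: for trees this follows from the formula for $t_k$, and for forests we delete the vertex $k+1$. As $\E Z_{k+1}/\E Z_k=\frac{n-k}{k+1}q^{-k}w_{k+1}/w_k$, we get~\eqref{eq:ratio}.
\end{proof}

\subsection{Pairs of forests}

\begin{lemma}\label{lm:pairs}
Let $k$ be central, let $\cP$ be an isomorphism-closed family of $\Delta$-forests of size $k$, and let $\nu$ be the expected number of sets inducing a member of $\cP$ in $G$. Fix a $k$-set $S$ and condition on $G[S]$ being any given forest.
\begin{enumerate}
\item[(i)] The expected number of sets $S'$ with $G[S']\in\cP$ and $|S\cap S'|=s$ is at most $\nu b_s$, where $b_s=q^{\binom s2}\binom ks\binom{n-k}{k-s}/\binom nk$. For $1\le s\le3k/4$,
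$$b_s\le\bigl(Ck^2/(ns)\bigr)^s+d^{-s/5}.$$
\item[(ii)] For $1\le i\le k/4$, the probability that some $S'$ has $G[S']\in\cP$ and $|S'\setminus S|=i$ is at most
$$\bigl(CnL^{\Delta+1}/(id^2)\bigr)^i+d^{-i/3}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $R=G[S\cap S']$ has $r$ edges, forming $g\le r$ non-trivial components. These components can be embedded in a given member of $\cP$ in at most $k^g\Delta^r$ ways. So a random relabelling of that member contains $R$ with probability at most $k^g\Delta^r/(k)_{r+g}\le(e^2\Delta/k)^r$. The unconditional probability that $G[S\cap S']=R$ is $(pq)^rq^{-\binom s2}$, and $kpq\ge e^2\Delta$. Thus the conditioning multiplies $\P(G[S']\in\cP)$ by at most $q^{\binom s2}$.

Further, $b_s\le(ek^2q^{s/2}/(ns))^s$. If $s\le1/p$, then $q^{s/2}=O(1)$. If $1/p<s\le3k/4$, then the base of this power is $O(L^2d^{-1/4})$.

(ii) The $i$-set $S'\setminus S$ has at most $\Delta i$ neighbours in $S\cap S'$, hence at most $(\Delta+1)i$ in $S$. For $i\le1/p$, a fixed $i$-set has this property with probability at most
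$$
\sum_{b\le(\Delta+1)i}\binom kb(pi)^bq^{-i(k-b)}\le q^{-ik}\sum_{b\le(\Delta+1)i}\frac{(CLi)^b}{b!}\le\bigl(C'L^{\Delta+1}d^{-2}\bigr)^i,
$$
and there are at most $(en/i)^i$ such sets. For $i>1/p$ there are at most $(e^2knp^2)^i=(O(Ld))^i$ choices of $S'$. Each vertex of $S'\setminus S$ independently has at most $\Delta$ neighbours in $S\cap S'$ with probability $O(L^\Delta q^{-3k/4})=O(L^\Delta d^{-3/2})$.
\end{proof}

\subsection{Pendant subtrees}

Let $B=\lceil L^6\rceil$. A vertex $u$ of a forest is \emph{cheap} if it lies in a connected set $D_u$ of fewer than $B$ vertices that is joined to the rest of the forest by at most one edge. We fix one such set for each cheap $u$, and note three facts.
\begin{itemize}
\item Cheap vertices stay cheap when edges or other vertices are deleted.
\item Deleting a union of sets $D_u$ leaves every component connected or empty.
\item A vertex lies in $D_u$ for fewer than $2B$ vertices $u$, because two intersecting sets $D_u$ are nested or cover their component.
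\end{itemize}
A forest is \emph{tidy} if at most $k_*/L^2$ of its vertices are not cheap.

\begin{claim}\label{cl:tidy}
In the sparse regime, for central $k$, the proportion of $\Delta$-trees on $[k]$ that are not tidy is at most $\exp(-k/L^{17})$.
\end{claim}

\begin{proof}
At the cost of a factor $k$, we may consider trees rooted at a vertex of degree less than $\Delta$. We use standard facts from~\cite{J}. A uniformly random such tree has the shape of a Galton--Watson tree conditioned on size $k$, whose offspring law has mean $1$ and is proportional to $\alpha^i/i!$ for $0\le i<\Delta$ and a suitable $\alpha$. Its outdegrees in depth-first order are i.i.d.\ variables conditioned on an event of probability $\Theta(k^{-3/2})$. The unconditioned tree has size at least $B$ with probability $O(B^{-1/2})=O(L^{-3})$.

A vertex whose subtree has fewer than $B$ vertices is cheap, and this event is determined by $B$ consecutive outdegrees. For an unconditioned sequence, the number of the first $k$ positions at which it fails has mean $O(k/L^3)$. Changing one outdegree changes this number by at most $B$. By the bounded differences inequality, it exceeds $k_*/L^2$ with probability $\exp(-\Omega(k/L^{16}))$. This absorbs the factor $O(k^{5/2})$, as $k\ge n^{0.4}$.
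\end{proof}

\section{Auxiliary claims}\label{sc:aux}

\subsection{Two inequalities}

Let $Y$ be the maximum size of an induced subgraph of $G$ from a given hereditary class. Talagrand's inequality with vertex exposure~\cite[Theorem 2.29]{JLR} gives
\begin{equation}\label{eq:tal}
\P(Y\le k-t)\,\P(Y\ge k)\le e^{-t^2/(4k)}.
\end{equation}

For a pair of vertices $f$, let $G^1$ and $G^0$ be the graph $G$ with $f$ made an edge and a non-edge respectively. Put $D_f\varphi=\varphi(G^1)-\varphi(G^0)$. The Efron--Stein inequality~\cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{eq:ES}
\Var\varphi(G)\le p(1-p)\sum_f\E(D_f\varphi)^2 .
\end{equation}

\subsection{The second moment}

Put $\eta=nL^4/d^3$. Let $i_0=1$ in the dense regime and $i_0=\lceil L^{\Delta+2}(1+n/d^2)\rceil$ in the sparse regime. The sum $\Gamma=\sum_{i<i_0}\binom ki\binom ni$ equals $1$ in the former and is at most $d^{4i_0}$ in the latter.

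\begin{lemma}\label{lm:second}
In the setting of Lemma~\ref{lm:pairs}, suppose that $\nu/\Gamma\to\infty$. Then $G$ has an induced member of $\cP$ with probability at least $e^{-O(1+\eta)}$. If $\eta\to0$, it has one whp.
\end{lemma}

\begin{proof}
Let $Z$ count the sets $S$ with $G[S]\in\cP$ for which no $S'$ has $G[S']\in\cP$ and $i_0\le|S'\setminus S|\le k/4$. By Lemma~\ref{lm:pairs},
$$\E Z=(1-o(1))\nu,\qquad \E Z^2\le\nu\Gamma+\nu^2\sum_{s\le3k/4}b_s.$$
We split the sum at $s=\lambda k^2/n$, where $\lambda\ge2C$, and use $pk^4/n^2=\Theta(\eta)$. The sum is at most $e^{O(\lambda^2\eta)}+O(1/\lambda+d^{-1/5})$. It remains to apply $\P(Z>0)\ge(\E Z)^2/\E Z^2$, with $\lambda=2C$ for the first statement and $\lambda=\eta^{-1/4}$ for the second.
\end{proof}

\subsection{Joining two components}

\begin{claim}\label{cl:join}
In the sparse regime, let $F$ be a $\Delta$-forest of central size with at most $2k_*/L^2$ non-cheap vertices. Let $x$ be a free vertex whose component has at most half of the vertices. Let $Q\ni x$ and $R_0$ be vertex sets with $|Q|\le1/p$ and $|R_0|\le\Delta$. Join a new vertex $z$ to $x$, and to each vertex of $F-Q$ independently with probability $p$.

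With probability at least $c$, we can delete at most $10LB$ vertices outside $R_0\cup\{x\}$ so that every component stays connected or disappears, and the only remaining neighbours of $z$ are $x$ and a free vertex of another component. Adding $z$ then creates at most $4B+1$ new non-cheap vertices.
\end{claim}

\begin{proof}
Fix $\lceil1/p\rceil$ free vertices outside $Q$ and outside the component of $x$. With probability bounded away from $0$, exactly one of them, say $y$, is adjacent to $z$. At most $2k_*/L^2+2B(\Delta+2)=O(1/(pL))$ vertices $u$ are not cheap or have $D_u$ meeting $R_0\cup\{x,y\}$. So, with conditional probability at least $1/2$, none of the other neighbours of $z$ is of this kind, and there are at most $10L$ of them. Delete $D_u$ for each of these neighbours $u$. When $z$ is added, a cheap vertex $u$ stays cheap unless $D_u$ contains $x$ or $y$.
\end{proof}

\section{Induced subgraphs in dense random graphs}\label{sc:dense}

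In the dense regime $\eta\to0$ and $\sigma\to0$. By Lemma~\ref{lm:second}, whp $\X\ge k$ whenever $k$ is central and $\E Z_k\to\infty$.

Let $k_1$ be the largest $k$ with $\E Z_k\ge d^{1/4}$. By~\eqref{eq:ratio}, $k_1\in\{k_*-1,k_*\}$ and $\E Z_{k_1+2}\to0$. Hence whp $\X\in\{k_1,k_1+1\}$. This proves Theorem~\ref{th:fl} with $\mu=k_1+1$ and, by Claim~\ref{cl:exp}, part 2 of Theorem~\ref{th:loc}.

Let $k_-$ and $k_+$ be the two bounds in part 1. They are central, and~\eqref{eq:EZ} gives
$$\E Z_{k_-}\ge ck_-^{-5/2}(1-\varepsilon)^{-k_-}\to\infty,\qquad \E Z_{k_+}\le C(1+\varepsilon)^{-k_+}\to0.$$
Part 1 follows.

\section{Induced subgraphs in sparse random graphs}\label{sc:sparse}

For the rest of the paper the regime is sparse. Put
$$M=\lceil L^{\Delta+12}(1+n/d^2)\rceil.$$
Then $M\ge\ln^{14}n$, and $pM$ is as small as we wish when $C_0$ and $n$ are large. By Claim~\ref{cl:exp}, both parts of Theorem~\ref{th:loc} follow once we show that
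\begin{equation}\label{eq:loc}
|\X-k_*|\le M\quad\text{whp.}
\end{equation}

The upper bound follows from~\eqref{eq:ratio} and Markov's inequality. For the lower bound let $k=k_*-14i_0$, so that $\E Z_k\ge d^{7i_0}$. If $\eta\le1/L$, then $d\ge n^{1/3}$ and $\eta\to0$, and Lemma~\ref{lm:second} finishes the proof. So assume $\eta>1/L$. Then $d\le n^{0.4}$ and $L^3\eta\to\infty$.

Reserve $r=\lceil C_1/p\rceil$ vertices, where $C_1$ is a large constant, and let $G'$ be the graph on the other vertices. Let $\cP$ consist of the tidy $\Delta$-trees of size $k$ in the tree case, and of all $\Delta$-forests of size $k$ in the forest case. By Claim~\ref{cl:tidy}, the expected number of induced members of $\cP$ in $G'$ is at least $\frac12e^{-2rk/n}\E Z_k\ge d^{6i_0}$. Passing to $G'$ changes $d$ by $O(1)$, so Lemma~\ref{lm:second} shows that $G'$ has one with probability at least $e^{-O(1+\eta)}$.

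Apply~\eqref{eq:tal} to the class of induced subgraphs of members of $\cP$, with $t=\lceil L^4n/d^2\rceil$. Since $t^2/k=\Omega(L^3\eta)$, whp $G'$ has an induced forest $F$ obtained from a member of $\cP$ by deleting at most $t$ vertices. This settles the forest case.

In the tree case, $F$ is tidy and has at most $\Delta t+1$ components. We expose the reserved vertices one at a time, and stop as soon as a largest component of the current forest misses fewer than $t$ of its vertices. Until then, we can choose a set $Q$ of $\lceil t/2\rceil$ free vertices outside that component. The next reserved vertex has exactly one neighbour in $Q$ with probability at least $pt/4$. So with probability at least $cpt/4$ we can use it, as in Claim~\ref{cl:join}, to reduce the number of components.

There can be at most $\Delta t$ such successes. They delete $O(tLB)$ vertices and create $O(tB)\le k_*/L^2$ non-cheap vertices, so Claim~\ref{cl:join} remains applicable. For large $C_1$, whp $\mathrm{Bin}(r,cpt/4)>\Delta t$. Hence whp the process stops, and it yields an induced $\Delta$-tree of size $k-O(tL^7)\ge k_*-M$. This completes the proof of Theorem~\ref{th:loc}.

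\section{Fluctuations in sparse random graphs}\label{sc:fl}

Now let $d\to\infty$. The symbol $\tO$ hides factors $L^{O(1)}$. Put
$$
k=k_*,\qquad \kappa=k/n\sim2L/d,\qquad \ell=ML^3=\tO(n/d^2).
$$
Note that $p\le d^{-0.9}$ and $\kappa^4\binom n2p\sim\sigma^2L^2$.

\subsection{Clusters}

A \emph{modification} of $G$ is obtained by deleting any vertices and changing the edges at one vertex arbitrarily. A set is \emph{admissible} if it has at least $k-5M$ vertices and induces a $\Delta$-forest in some modification; in the tree case this forest must have at most $\Delta$ components. We call $G$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] Admissible sets have at most $k+2M$ vertices.
\item[(T2)] Any admissible $S,S'$ satisfy $|S\cap S'|\le\ell$ or $|S\triangle S'|\le\ell$.
\item[(T3)] In any modification, any $m\le nd^{-3/2}$ vertices span at most $101m$ edges.
\item[(T4)] In the tree case, every induced $\Delta$-forest of $G$ with at least $k-5M$ vertices and at most $\Delta$ components is tidy.
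\end{enumerate}

\begin{lemma}
$G$ is typical with probability at least $1-n^{-1000}$.
\end{lemma}

\begin{proof}
Let $\cP_i$ consist of the $\Delta$-forests of size $i$, with at most $2\Delta$ components in the tree case. In that case each of them arises from a $\Delta$-tree by deleting fewer than $2\Delta$ edges. So in both cases the expected number of induced members of $\cP_i$ is at most $n^{O(1)}\E Z_i$. By~\eqref{eq:ratio}, this is at most $e^{O(ML)}$ when $|i-k|\le6M$.

Take an admissible set $S$, remove the modified vertex, and then repeatedly remove vertices of degree at most $1$. For every $i<|S|$ this gives a subset inducing a member of $\cP_i$ in $G$. Taking $i=k+2M$ shows that (T1) fails with probability $e^{-\Omega(M)}$. Taking $i=k-6M$ and applying Lemma~\ref{lm:pairs} to pairs whose intersection and difference both have size at least $ML^2$ shows that, given (T1), property (T2) can fail only on an event of probability $e^{O(ML)}2^{-ML^2}$.

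A forest violating (T4) arises from a tree that is not tidy. So (T4) follows from Claim~\ref{cl:tidy}, as $ML=o(k/L^{17})$. Finally, the probability that some $m\le nd^{-3/2}$ vertices span more than $100m$ edges of $G$ is at most
$$
\sum_{200\le m\le nd^{-3/2}}\Bigl(\frac{en}m\Bigl(\frac{emp}{200}\Bigr)^{100}\Bigr)^m\le\sum_{200\le m\le nd^{-3/2}}(mp)^{97m}\le n^{-2000}.\qedhere
$$
\end{proof}

For typical $G$, sharing more than $k/2$ vertices is an equivalence relation on admissible sets. Its classes are the \emph{clusters}. Let $\cA$ be a family of sets from distinct clusters, and let $\cA_u$ and $\cA_{uv}$ consist of its members containing $u$, and both $u$ and $v$. By (T2),
\begin{equation}\label{eq:overlap}
\sum_u|\cA_u|^2\le\ell|\cA|^2+n|\cA|,\qquad\sum_{u,v}|\cA_{uv}|^2\le\ell^2|\cA|^2+n^2|\cA|.
\end{equation}

Independently of $G$, order the subsets of $[n]$ by decreasing size, breaking ties uniformly at random. Consider the solutions of a graph $H$ with sizes in $[k-5M,k+2M]$. Such a solution is a \emph{leader} of $H$ if it precedes all others that share more than $k/2$ vertices with it. For $i\ge k-4M$, let $\cL_i(H)$ be the set of leaders of size at least $i$. Let $N_i(H)$ be the largest number of solutions with sizes in $[i,k+2M]$ that pairwise share at most $k/2$ vertices.

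For every $H$ and every vertex set $U$, we have $|\cL_i(H)|\le N_i(H)$ and
\begin{equation}\label{eq:stable}
N_i(H-U)\le N_i(H),\qquad\{S\in\cL_i(H):S\cap U=\varnothing\}\subset\cL_i(H-U).
\end{equation}
If $H$ is a modification of a typical graph, then both $|\cL_i(H)|$ and $N_i(H)$ equal the number of clusters that contain a solution of $H$ of size at least $i$. We write $N_i=N_i(G)$.

\paragraph{Conventions.} We discard atypical graphs, and all proportions of leaders or clusters are set to $0$ on them; also $0/0=0$. The resulting errors are $O(n^{-900})$, even when we condition on an edge. Typicality passes to induced subgraphs, so we may assume it for any induced subgraph on which we condition. All estimates below hold, with the same proofs and the same $k,M,\ell$, for $G$ minus a bounded number of vertices.

Conditioning on a non-edge multiplies probabilities by at most $q=1+o(1)$. For edges we use the following. If $\varphi_u\ge0$ is defined from $G$, the order and a vertex $u$ without reference to labels, then for any pair $f$,
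\begin{equation}\label{eq:cond}
\E(\varphi_u\mid f\in E(G))\le2(\E\varphi_u^2)^{1/2}.
\end{equation}
Indeed, by symmetry the left side equals $\E(\varphi_uD)/\E D$, where $D=\deg u$ if $u\in f$ and $D=|E(G-u)|$ otherwise.

\subsection{Solutions in one cluster}

Let $\tau=\Delta+210$, and let $S$ be a solution of $H$. Let $\Low(H,S)$ consist of the vertices outside $S$ with at most $10\tau$ neighbours in $S$. A \emph{seed} is a vertex of $S$ with at least $\tau$ neighbours in $\Low(H,S)$. Start from the set of seeds, and keep adding vertices of $H$ that have at least $\tau$ neighbours in the current set. Call the final set $\Ex(H,S)$.

If $S'$ is a solution of $H-u$, then $u$ is \emph{weak} for $S'$ in $H$ if it has at most $10\tau$ neighbours in $S'$ or has a neighbour in $\Ex(H-u,S')$.

\begin{lemma}\label{lm:weak}
Let $H,H'$ be modifications of a typical graph that have the same vertices and differ in at most four edges. Let $S\ni u$ be a solution of $H$, and let $S'$ be a solution of $H'-u$ in the same cluster. Then $u\in\Ex(H,S)$ or $u$ is weak for $S'$ in $H'$.
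\end{lemma}

\begin{proof}
Suppose not. Remove from $S\triangle S'$ the sets $\Low$ and $\Ex$ of both $(H,S)$ and $(H'-u,S')$. The remaining set $U$ contains $u$.

A vertex $x\in U\cap S$ has more than $10\tau$ neighbours in $S'$ in the graph $H'$. All but four of them are also its neighbours in $H$, and at most $\Delta$ of those lie in $S$. Fewer than $\tau$ of them lie in each of $\Low(H,S)$, $\Ex(H,S)$ and $\Ex(H'-u,S')$, since $x$ is in neither set $\Ex$ and $u$ is not weak. So $x$ has at least $6\tau$ neighbours in $H[U]$. The same count applies to $x\in U\cap S'$ with the roles exchanged, if we ignore the possible neighbour $u$. As $|U|\le\ell\le nd^{-3/2}$, this contradicts (T3).
\end{proof}

For a given $i$, let $\chi_u(G)$ be the proportion of $S\in\cL_i(G)$ with $u\in\Ex(G,S)$.

\begin{lemma}\label{lm:ex}
$\E\chi_u\le d^{-200}$.
\end{lemma}

\begin{proof}
Fix a vertex $x$ and expose its neighbourhood $U$. A leader $S\ni x$ meets $U$ in a set $U_0$ of size at most $\Delta$. By~\eqref{eq:stable}, $S$ is a leader of $H=G-(U\setminus U_0)$, and $|\cL_i(H)|\le N_i(G)$.

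Fix $U_0$ and condition on $H$ and the order. For each leader $S$ of $H$, the vertices of $U\setminus U_0$ independently have at most $10\tau$ neighbours in $S\setminus\{x\}$ with probability $\tO(d^{-2})$. Summing over $U_0$, the expected proportion of leaders for which $x$ is a seed is at most
$$
\E\Bigl[(|U|+1)^\Delta\bigl(|U|\,\tO(d^{-2})\bigr)^\tau\Bigr]=\tO(d^{-210}).
$$

Suppose that there are $s\ge1$ seeds. If $2s\le nd^{-3/2}$, then $|\Ex|<2s$: otherwise the seeds and the first $s$ added vertices span at least $\tau s$ edges, contrary to (T3). So $|\Ex|\le2d^{3/2}s$ in every case, and the lemma follows by symmetry.
\end{proof}

Let $\cA\subset\cL_i(G-u)$ be determined by $G-u$ and the order. Let $W'$ count the members of $\cA$ in which $u$ has at most $10\tau$ neighbours, and let $W''$ count the other members for which $u$ is weak. The union of two members has size $2k-o(1/p)$. Hence, conditionally on $G-u$ and the order,
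\begin{equation}\label{eq:W1}
\E W'\le\tO(d^{-2})|\cA|,\qquad\E(W')^2\le\tO(d^{-4})|\cA|^2+|\cA|.
\end{equation}
Lemma~\ref{lm:ex} for $G-u$ gives $\E[W''/N_i(G-u)]\le pn\cdot d^{-200}$. Applying~\eqref{eq:cond} with $\cA=\cL_i(G-u)$, we see that
\begin{equation}\label{eq:W2}
\E\chi_u+\E[W''/N_i(G-u)]\le d^{-90}
\end{equation}
holds even conditionally on the status of any one pair.

\subsection{Consecutive sizes}

\begin{lemma}\label{lm:ratio}
Let $i>k-4M$.
\begin{enumerate}
\item[(i)] $\P\bigl(N_{i-1}<de^{-\sqrt L}N_i\bigr)\le1/L$.
\item[(ii)] For every integer $1\le t\le\ln^9n$, $\ \P\bigl(N_{i-1}\ge de^{9t\sqrt L}(1+N_i)\bigr)\le e^{-t}+n^{-900}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part let $\mathcal E$ be the event in question, restricted to typical graphs.

(i) Every $S\in\cL_i(G)$ has at least $k/L^7$ vertices $v$ such that $S\setminus\{v\}$ is a solution. In the tree case this follows from (T4), since each $D_u$ contains a leaf. By Lemma~\ref{lm:weak}, each such $v$ lies in $\Ex(G,S)$ or is weak for the leader of the same cluster in $G-v$, which has size at least $i-1$. Let $W_v$ count the members of $\cL_{i-1}(G-v)$ for which $v$ is weak. On $\mathcal E$ we have $N_i\ge1$ and
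$$
\frac k{L^7}\le\sum_v\Bigl(\chi_v+\frac{W_v}{N_i}\Bigr)\le\sum_v\Bigl(\chi_v+de^{-\sqrt L}\frac{W_v}{N_{i-1}(G-v)}\Bigr).
$$
Taking expectations and using~\eqref{eq:W1} and~\eqref{eq:W2}, we get $\P(\mathcal E)=\tO(e^{-\sqrt L})$.

(ii) Delete $t$ random disjoint groups of $r=\lceil\sqrt L/\kappa\rceil$ vertices, and call the remaining graph $H$. A leader avoids all groups with probability at least $\theta=e^{-2t\sqrt L}$. So, given $G$, with probability at least $\theta/2$ a proportion at least $\theta/2$ of $\cL_{i-1}(G)$ survives. On $\mathcal E$ this implies
\begin{equation}\label{eq:surv}
N_{i-1}(H)\ge de^{6\sqrt L}(1+N_i(G)).
\end{equation}

Now condition on the groups, the order and a typical $H$ with $N_{i-1}(H)\ge de^{6\sqrt L}$. A deleted vertex \emph{extends} $S\in\cL_{i-1}(H)$ if it has exactly one neighbour in $S$ and this neighbour is free. This has probability $\pi_S=\Theta(L/d^2)$. A vertex extends two given leaders with probability $O(L^2/d^4)$.

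For one group, let $Y$ count the leaders extended by some vertex of the group. A leader $S$ is counted with probability at least $r\pi_S(1-r\pi_S)$. Two leaders $S,S'$ are both counted with probability at most $r^2\pi_S\pi_{S'}(1+O(1/r))$. Therefore
$$\E Y\ge4N_{i-1}(H)/d,\qquad \frac{\Var Y}{(\E Y)^2}\le\frac1{\E Y}+O(\sqrt L/d).$$
So $Y<\E Y/2$ with probability at most $e^{-5\sqrt L}$, independently for different groups.

For typical $G$ we have $Y\le N_i(G)$, so~\eqref{eq:surv} forces $Y<\E Y/2$ for every group. Hence $\P(\mathcal E)\,\theta/2\le e^{-5t\sqrt L}$.
\end{proof}

\subsection{Deleting a vertex}

Fix an integer $j\in[k-2M,k+M]$, and put
$$K=n^{10},\qquad\tN(H)=K+N_j(H),\qquad\psi(H)=\ln\tN(H).$$

\begin{lemma}\label{lm:del}
For every pair $f$, $\ \E\bigl[(D_f\psi)^2;\,|D_f\psi|>L^{25}\bigr]=O(d^{-50})$.
\end{lemma}

\begin{proof}
Let $v\in f$, $H=G-v$ and $\lambda_v=\psi(G)-\psi(H)\in[0,n]$. It suffices to prove that
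\begin{equation}\label{eq:tail}
\P(\lambda_v>y^3)\le e^{-y/2}+n^{-800}\quad\text{for integers }L^8\le y\le2\ln^8n.
\end{equation}
Indeed, this gives $\E[\lambda_v^4;\lambda_v>L^{25}]\le d^{-100}$. Since $|D_f\psi|\le\max\{\lambda_v(G^0),\lambda_v(G^1)\}$, the lemma then follows from~\eqref{eq:cond}.

We show that, apart from atypical graphs and an event of probability at most $2\Delta e^{-y}$,
\begin{equation}\label{eq:repair}
N_j(G)\le2^\Delta N_{j-2\Delta y}(H).
\end{equation}
Lemma~\ref{lm:ratio}(ii), applied to $H$ with $t=y$ at $2\Delta y$ consecutive sizes, then gives~\eqref{eq:tail}. In the forest case $N_j(G)\le N_{j-1}(H)$, so we consider the tree case.

Condition on the neighbourhood $R$ of $v$. A \emph{$g$-solution} is a set inducing in $H$ a $\Delta$-forest with at most $g$ components, each of which meets $R$. Define $g$-leaders and $N^{(g)}_i$ from $g$-solutions as before; they also satisfy~\eqref{eq:stable}. We have
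$$N_j(G)\le N_j(H)+N^{(\Delta)}_{j-1},\qquad N_i^{(1)}\le N_i(H).$$
Let $2\le g\le\Delta$. A $g$-leader of size at least $i$ is \emph{stuck} if its cluster has no $(g-1)$-solution of size at least $i-2y$. By Markov's inequality, \eqref{eq:repair} follows if the expected proportion of stuck $g$-leaders is at most $e^{-y}$.

A stuck $S$ has exactly $g$ components. Its smallest component $P$ has at least $y$ vertices, since otherwise we could delete it. Explore $P$ depth-first from a vertex of $R$, visiting smaller subtrees first. Let $Q$ consist of the first $m=\min\{|P|,\lceil\ln^9n\rceil\}\ge y$ vertices.

Suppose that a vertex of $Q$ other than the last has a child outside $Q$. Then it is an ancestor of the last vertex, and the subtree size at least halves on the next step towards the last vertex. So either $Q=P$ or at most $\Delta(1+\log_2n)$ edges of $P$ leave $Q$. In both cases at most $m/2$ edges leave $Q$. Counting degrees, at least $m/4$ vertices of $Q$ are free. Let $Q^+$ be the tree formed by all edges of $P$ that meet $Q$. It determines which vertices of $Q$ are free.

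Fix a possible pair $(Q,Q^+)$ and condition on the edges of $Q^+$ being present. Expose all edges at $Q$, and let $U$ be the set of neighbours of $Q$ outside $Q^+$. A $g$-leader $S$ that produces this pair avoids $U$, so it is a $g$-leader of $H-U$. Expose $H-U$ and the order, and fix such an $S$. It is tidy by (T4), and the edges from $U$ to $S\setminus Q$ are still unexposed.

Consider the vertices of $U$ whose only neighbour in $Q$ is a free vertex. Their number is binomial with mean at least $md/5$. Apply Claim~\ref{cl:join} to each of them, with $R_0$ consisting of one vertex of $R$ from each component. Each of them independently yields, with probability at least $c$, a $(g-1)$-solution of size at least $|S|-10LB\ge i-2y$ in the same cluster.

So, given that $Q^+$ is present, the pair contributes at most $e^{-cmd/5}$ to the expected proportion of stuck $g$-leaders. Here we used $N_i^{(g)}(H-U)\le N_i^{(g)}(H)$. The expected number of present pairs with $|Q|=m$ and a given vertex in $Q$ is at most $(Cd)^{2m}$. The total is at most
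$$\E|R|\sum_{m\ge y}(Cd)^{2m}e^{-cmd/5}\le e^{-y}.\qedhere$$
\end{proof}

\subsection{Adding an edge}

From here until the end of Section~\ref{sc:var}, leaders have size at least $j$, and $\chi_u$ refers to $i=j$. A cluster is \emph{alive} in $H$ if it contains a solution of $H$ of size at least $j$, and \emph{dead} otherwise. A vertex $u$ is \emph{frozen} in a cluster alive in $H$ if the cluster is dead in $H-u$.

If $uv\notin E(H)$, let $m_{uv}(H)$ be the number of alive clusters in which $u$ and $v$ are frozen, divided by $\tN(H)$. If $uv\in E(H)$, let $m_{uv}(H)=0$. By~\eqref{eq:overlap} and symmetry,
\begin{equation}\label{eq:crude}
\E m_{uv}^2=\tO(d^{-4}).
\end{equation}

For a pair $f$ put $N^*=\max\{\tN(G^0),\tN(G^1)\}$. Let $N^*I_f$ be the number of clusters alive in exactly one of $G^0,G^1$, and let $N^*I_f^+$ be the number alive only in $G^1$. In a cluster alive only in $G^0$ both ends of $f$ are frozen, so
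\begin{equation}\label{eq:I}
I_f\le m_f(G^0)+I_f^+.
\end{equation}
In the forest case $I_f^+=0$. In the tree case we bound $I_f^+$ by a switching, for which we need to know that new edges at a vertex rarely increase $\tN$ much.

\begin{claim}\label{cl:stab}
Fix a vertex $v$ and $r\in\{2,3\}$. With probability $1-O(d^{-24})$, at most $4n^rd^{-1/2}$ tuples $(y_1,\dots,y_r)$ of distinct non-neighbours of $v$ satisfy $\tN(G+vy_1+\dots+vy_r)\ge8\tN(G)$.
\end{claim}

\begin{proof}
Call $y$ \emph{doubling} if $\tN(G+vy)\ge2\tN(G)$, and call $G$ \emph{unstable} if at least $nd^{-1/2}$ vertices are doubling. Take a typical unstable $G$ and a random set of $100$ doubling vertices $y_i$. For each $i$, at least $\tN(G)$ leaders of $G+vy_i$ lie in clusters that are dead in $G$. Since $k=o(nd^{-1/2})$, with probability at least $1/2$ the following holds for every $i$: at least half of these leaders avoid all the other $y_{i'}$.

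In that case, let $H$ be $G$ with any non-empty subset of the edges $vy_i$ added. At least $\tN(G)/2$ clusters are alive in $H$ and dead in $G$, so their number is at least $\tN(H)/3$. The leader of each of them uses an added edge. Thus some added edge lies in at least $\tN(H)/300$ leaders, while at most $300\Delta$ edges at $v$ have this property.

Removing the added edges one by one, we see that the graph with all $100$ edges added arises in $O(1)$ ways. Its probability is $(pq)^{100}$ times that of $G$. Hence $\P(G\text{ is unstable})\,(nd^{-1/2}p)^{100}=O(1)$, and this probability is $O(d^{-50})$.

If a tuple multiplies $\tN$ by at least $8$, then for some $i<r$ the vertex $y_{i+1}$ is doubling for $G+vy_1+\dots+vy_i$. For at most $3n^rd^{-1/2}$ tuples this happens in a graph that is not unstable. The expected number of tuples that pass through an unstable graph is at most
$$\sum_{i<r}n^{r-i}p^{-i}\,\E[(\deg v)^i;\,G\text{ is unstable}]=O(n^rd^{-25}).$$
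Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lm:plus}
For $r\in\{2,3\}$, $\ \E(I_f^+)^r\le O(L^{-r})\,\E m_f^r+\tO(d^{-6})$.
\end{lemma}

\begin{proof}
We may assume the tree case. Let $f=xv$. If a cluster is alive only in $G^1$, then its leader $S$ uses the edge $xv$. Let $\cY$ consist of those leaders $S$ for which $x\notin\Ex(G^1,S)$ and the side of $x$ in the tree minus this edge has at least $|S|/2$ vertices. By~\eqref{eq:W2} and the symmetry between $x$ and $v$, it suffices to bound $\E(|\cY|/N^*)^r$. We may restrict to the event $\mathcal E$ that $|\cY|\ge n$ and that $G^0$ is typical and satisfies Claim~\ref{cl:stab}.

Choose distinct $S_1,\dots,S_r\in\cY$. For each $i$, choose a free vertex $y_i\ne x$ of $S_i$ that lies on the side of $x$ and in no other $S_{i'}$. There are at least $k/5$ choices of each $y_i$. Put
$$G'=G^0+vy_1+\dots+vy_r.$$
By~\eqref{eq:overlap}, $\sum_y|\cY_y|^2\le2\ell|\cY|^2$. By Claim~\ref{cl:stab} and the Cauchy--Schwarz inequality, the number of choices with $\tN(G')\ge8\tN(G^0)$ is at most
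$$
(4n^rd^{-1/2})^{1/2}(2\ell|\cY|^2)^{r/2}=o(k^r|\cY|^r).
$$
We discard them and keep $\Omega(k^r|\cY|^r)$ choices.

Each $S_i$ is a solution of $G'$, since the edge $vy_i$ replaces $vx$. Its cluster is dead in $G^0$, so $v$ is frozen in it in $G'$. By Lemma~\ref{lm:weak} for $G^1$ and $G'$, either $x$ is frozen too, or $x$ is weak for the leader of this cluster in $G'-x$. In the latter case that leader contains $v$. Let $w_{xv}(G')$ be the number of leaders of $G'-x$ that contain $v$ and for which $x$ is weak, divided by $\tN(G'-x)$. Given $G'$ and the order, there are thus at most $((m_{xv}+w_{xv})\tN)^r$ possible tuples of clusters, where all three quantities are evaluated at $G'$.

Given $G'$ and the clusters, there are $O(1)$ possible tuples $(y_1,\dots,y_r)$. Indeed, remove the added edges one at a time. As long as some $vy_i$ remains, the cluster of $S_i$ is alive. Its current leader must use an added edge, and it has at most $\Delta$ edges at $v$.

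The probability of $G'$ is $(pq)^r$ times that of $G^0$. Double counting therefore gives
$$
(kp)^r\,\E\bigl[(|\cY|/\tN(G^0))^r;\,\mathcal E\bigr]\le O(1)\,\E(m_{xv}+w_{xv})^r+O(n^{-900}).
$$
Finally, by~\eqref{eq:overlap}, \eqref{eq:W1} and~\eqref{eq:W2}, $\sum_v\E w_{xv}^2\le\ell\,\tO(d^{-4})$. So $\E w_{xv}^r=\tO(d^{-6})$ by symmetry.
\end{proof}

In particular $\E I_f^2=\tO(d^{-4})$, by~\eqref{eq:crude} and~\eqref{eq:I}. Let $\bar m$ be the average of $m_{uv}(G)$ over all pairs. By (T1), $\bar m\le(1+o(1))\kappa^2$.

\begin{lemma}\label{lm:flat}
$\E(m_{uv}-\bar m)^2\le d^{-4.8}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Dm}
\E(D_fm_{uv})^2=\tO(d^{-6})\quad\text{for every pair }f\ne uv.
\end{equation}
We may assume $u\notin f$. Let $N^*A_u$ count the clusters alive in exactly one of $G^0,G^1$ whose leader in that graph contains $u$. Let $N^*R_u$ count the clusters alive in both graphs in which $u$ is frozen in exactly one of them, and define $R_v$ in the same way. Accounting separately for the changes of the numerator and of the denominator,
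$$
|D_fm_{uv}|\le A_u+I_f\bigl(m_{uv}(G^0)+m_{uv}(G^1)\bigr)+R_u+R_v.
$$
By~\eqref{eq:overlap}, $\sum_uA_u^2\le\ell I_f^2+n/K$, and $\sum_um_{uv}^2\le\ell+n/K$ in each of the two graphs. Averaging over $u\notin f\cup\{v\}$, the first two terms have second moment $O(\ell/n)\,\E I_f^2+O(1/K)=\tO(d^{-6})$.

A cluster counted in $R_u$ is alive in $G^b-u$ and dead in $G^{1-b}-u$ for some $b\in\{0,1\}$. Its leader $S$ in $G^{1-b}$ contains $u$. By Lemma~\ref{lm:weak}, either $u\in\Ex(G^{1-b},S)$ or $u$ is weak for its leader in $G^b-u$. The family of leaders of $G^b-u$ whose clusters are dead in $G^{1-b}-u$ does not depend on the edges at $u$. Its size is at most $N^*I_f(G-u)$. So~\eqref{eq:W1} and~\eqref{eq:W2} give
$$\E R_u^2\le\tO(d^{-4})\,\E I_f(G-u)^2+O(d^{-10})=\tO(d^{-8}).$$
The same holds for $R_v$ if $v\notin f$, and $R_v=0$ if $v\in f$. This proves~\eqref{eq:Dm}.

For distinct $u,v,v'$, the difference $m_{uv}-m_{uv'}$ has mean zero conditionally on $G-\{v,v'\}$. Apply~\eqref{eq:ES} to the pairs meeting $\{v,v'\}$. We use~\eqref{eq:crude} for $D_{uv}m_{uv}$ and $D_{uv'}m_{uv'}$, and~\eqref{eq:Dm} for all other terms. This gives
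$$\E(m_{uv}-m_{uv'})^2=\tO(np\,d^{-6}+p\,d^{-4})=\tO(d^{-4.9}).$$
Any two pairs are linked by at most two such replacements, and the lemma follows by convexity.
\end{proof}

\subsection{Variance}\label{sc:var}

\begin{lemma}\label{lm:var}
$\Var\psi(G)=O(\sigma^2L^2)$. If $N_j/K\to\infty$ in probability, then
$$\Var\bigl(\psi(G)+\kappa^2|E(G)|\bigr)=o(\sigma^2L^2).$$
\end{lemma}

\begin{proof}
Since $m_f\le1$, Lemmas~\ref{lm:plus} and~\ref{lm:flat} and~\eqref{eq:I} give
$$
\E m_f^2\le(1+o(1))\kappa^4,\qquad\E(I_f^+)^2=o(\kappa^4),\qquad\E I_f^3=O(d^{-4.8}).
$$
Put $\delta=(\tN(G^1)-\tN(G^0))/N^*$. Then $-m_f(G^0)\le\delta\le I_f^+$, so $\E\delta^2\le(1+o(1))\kappa^4$.

We have $|\delta|\le I_f$ and $|D_f\psi|=-\ln(1-|\delta|)$, and $D_f\psi$ has the sign of $\delta$. Hence $|D_f\psi-\delta|$ is at most $I_f^2$ when $I_f\le1/2$, and is always at most $|D_f\psi|$. By Lemma~\ref{lm:del},
\begin{equation}\label{eq:lin}
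\E(D_f\psi-\delta)^2\le(1+8L^{50})\,\E I_f^3+O(d^{-50})=o(\kappa^4).
\end{equation}
The first statement now follows from~\eqref{eq:ES}.

Suppose that $N_j/K\to\infty$ in probability. By Lemma~\ref{lm:weak}, a non-frozen vertex $u$ of a leader $S$ lies in $\Ex(G,S)$ or is weak for the leader of the same cluster in $G-u$. By~\eqref{eq:W1} and~\eqref{eq:W2}, the average number of non-frozen vertices of a leader has expectation $\tO(n/d^2)=o(k)$. A leader spans only $O(k)$ edges. Therefore $\E m_f=\E\bar m=(1-o(1))\kappa^2$.

Let $\rho_f$ be the number of leaders of $G^1$ that use the edge $f$, divided by $\tN(G^1)$. Summing over $f$ gives $\binom n2p\,\E\rho_f\le2k$, so $\E\rho_f=O(\kappa^2/L)$. The cluster of any other leader of $G^1$ is alive in $G^0$, and there at least one end of $f$ is not frozen. Thus
$$\tN(G^1)\le\rho_f\tN(G^1)+(1-m_f(G^0))\tN(G^0),$$
and so $\delta\le\rho_f-m_f(G^0)(1-I_f^+)$. Consequently $\E\delta\le-(1-o(1))\kappa^2$.

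Together with the bound on $\E\delta^2$, this gives $\E(\delta+\kappa^2)^2=o(\kappa^4)$. The second statement follows from~\eqref{eq:lin} and~\eqref{eq:ES}.
\end{proof}

\subsection{Proof of Theorems~\ref{th:fl} and~\ref{th:two}}

\begin{proof}[Proof of Theorem~\ref{th:fl}]
The dense regime was treated in Section~\ref{sc:dense}. In the sparse regime, put $s=1+\sigma$ and $h=\lceil s\ln L\rceil\le M$. Choose the integer $j$ so that $j+h$ is a median of $\X$. By~\eqref{eq:loc}, $j\in[k-2M,k+M]$. Note that $\ln K=O(sL)$, because either $L\ge\frac14\ln n$ or $\sigma\ge n^{1/8}$.

Apply Lemma~\ref{lm:ratio} to all $i\in(j,j+2h]$. By part (i) and Markov's inequality, whp at most $s/\sqrt L$ of these $i$ have $N_{i-1}<de^{-\sqrt L}N_i$. By part (ii), the positive part of $\ln\frac{1+N_{i-1}}{1+N_i}-L$ has expectation $O(\sqrt L)$. So whp these positive parts sum to at most $sL^{3/4}$. The sequence $N_i$ is non-increasing and, for typical $G$, vanishes exactly when $i>\X$. Hence whp
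\begin{align}
\ln N_j&\ge L\min\{\X-j,\,2h\}-sL^{3/4}&&\text{if }\X\ge j,\label{eq:lo}\\
\ln(1+N_j)&\le L\max\{\X-j+1,\,0\}+sL^{3/4}&&\text{if }\X<j+2h.\label{eq:up}
\end{align}

Since $j+h$ is a median, each of the bounds $\psi\ge(1-o(1))hL$ and $\psi\le(1+o(1))hL$ holds with probability at least $1/2-o(1)$. By Lemma~\ref{lm:var}, $\Var\psi=o(h^2L^2)$. So whp $\psi=(1+o(1))hL$. In particular $N_j/K\to\infty$ in probability. Thus whp $\X\ge j$, and then $\X<j+2h$ by~\eqref{eq:lo}.

Both~\eqref{eq:lo} and~\eqref{eq:up} now apply, and whp
$$
j+\psi/L-1-o(s)\le\X\le j+\psi/L+o(s).
$$
By the second statement of Lemma~\ref{lm:var}, $(\psi-\E\psi)/(\sigma L)+\xi\to0$ in probability. The theorem follows with $\mu=j+\E\psi/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
When $np\to\infty$, the condition $p\gg(\ln n/n)^{2/3}$ is equivalent to $\sigma\to0$. If it holds, then by Theorem~\ref{th:fl} whp $\X$ lies in $[\mu-5/4,\mu+1/4]$, which contains at most two integers. If it fails, then $\sigma$ is bounded away from $0$ along a subsequence. Since $\xi$ is asymptotically normal, along this subsequence both $\P(\X\ge\mu+2)$ and $\P(\X\le\mu-2)$ are eventually bounded away from $0$.
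\end{proof}

\end{document}
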